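\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Einstein four-manifolds with an upper curvature bound]{A short proof of rigidity for Einstein four-manifolds with an upper bound on the sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete Einstein four-manifold with $Ric=g$. We give a short proof that it is isometric to $S^4$, $RP^4$ or $CP^2$ with the standard metric whenever its sectional curvature satisfies $K\le \frac{13}{15}$. All three theorems of Z.~Zhang on such manifolds follow at once, including his one-parameter family of rigidity theorems. The proof applies the Poincar\'e inequality to truncated cube roots of the largest eigenvalues of $W^+$ and $W^-$.
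\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric. We consider connected four-manifolds on which this constant is positive, and we scale so that $Ric=g$. We call the following three spaces \emph{standard}: $S^4$ and $RP^4$ with $K=\frac13$, and $CP^2$ with the Fubini--Study metric, for which $\frac16\le K\le\frac23$. The question is which bounds on the sectional curvature $K$ single out these spaces.

Yang \cite{Yang} showed that $K\ge(\sqrt{1249}-23)/120$ is sufficient. Costa \cite{Co} showed that either $K\ge(2-\sqrt2)/6$ or $K\le\frac23$ is sufficient. Zhang \cite{Zh} combined Costa's theorem with Ricci flow pinching estimates to obtain the results restated in Corollaries \ref{cor:upper} and \ref{cor:family} below. Cao and Tran \cite{CT1} then proved rigidity for $K\le(14-\sqrt{19})/12$, and the bound was raised to $\frac56$ by Cao and Tran \cite{CT2} and by Cui and Sun \cite{CS}. This covers part (2) of Corollary \ref{cor:upper}, but not part (1) or Corollary \ref{cor:family}.

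Two recent preprints of OpenAI \cite{O1,O2} treat all Einstein four-manifolds with $Ric=g$ and $K\ge0$. Together with Corollary \ref{cor:upper}(1), they give rigidity for $K\le\frac{\sqrt3}2$. That route is long: it uses volume estimates, estimates for second derivatives of the Weyl tensor, and the verification of polynomial inequalities.

In this note we derive all of Zhang's results from one statement, which has a short direct proof.

\begin{theorem}\label{thm:main}
A complete Einstein four-manifold with $Ric=g$ and
$$K\le\frac{13}{15}\approx0.866667$$
is isometric to a standard space.
\end{theorem}

The first consequence consists of Theorems 1.1 and 1.5 of \cite{Zh}.

\begin{corollary}\label{cor:upper}
Let $(M,g)$ be a complete four-manifold with $Ric=g$.

(1). If $K\le M_1=\frac{\sqrt3}2$, then $K\ge0$.

(2). If $K\le M_2=\frac{2-\sqrt2}6+\frac{\sqrt{4+2\sqrt2}}4$, then $(M,g)$ is isometric to a standard space.
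\end{corollary}

The second is Theorem 1.2 of \cite{Zh}. Here $K_{ij}$ denotes the sectional curvature of the plane spanned by $e_i$ and $e_j$.

\begin{corollary}\label{cor:family}
Let $(M,g)$ be a complete four-manifold with $Ric=g$ and $K\ge0$, and fix $s\ge0$. Suppose that
$$K_{ik}+sK_{ij}\ge K_s=\frac{1+\sqrt2}3-\frac{\sqrt{4+2\sqrt2}}4+\frac{2-\sqrt2}6\,s$$
whenever $\{e_i\}$ is an orthonormal basis of a tangent space, $i,j,k$ are distinct, and $K_{ik}\ge K_{ij}$. Then $(M,g)$ is isometric to a standard space.
\end{corollary}

The plan of the proof is due to Yang \cite{Yang}. If neither $W^+$ nor $W^-$ vanishes identically, one forms from them a function of mean zero and contradicts the Poincar\'e inequality. Hitchin's theorem then identifies the manifold. Cao and Tran \cite{CT1,CT2} carry this out with the functions $|W^\pm|^{1/3}$ and the refined Kato inequality of \cite{GL,Yang}.

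We make two changes. First, we replace the norms by the largest eigenvalues of $W^\pm$, which are exactly what an upper bound on $K$ controls. The refined Kato inequality then reduces to the triangle inequality. Second, we truncate the cube roots at a fixed positive level. This removes the regularization at the zeros of $W^\pm$ and the analysis of an equality case, and it carries the bound from $\frac56$ past $\frac{\sqrt3}2$. The Ricci flow, Berger's normal form and the earlier pinching theorems are not used.

Section 2 recalls the classical facts we need and proves a differential inequality for the largest eigenvalue. Theorem \ref{thm:main} is proved in Section 3, and the two corollaries in Section 4.

\section{Preliminaries}

Let $(M,g)$ be a closed oriented four-manifold with $Ric=g$, and write $\Delta=-\nabla^*\nabla$. The curvature operator preserves the splitting $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$. On $\Lambda^2_\pm$ it equals $\frac13I+W^\pm$, where $W^\pm$ is symmetric and trace-free. Let $\lambda^\pm\ge0$ be the largest eigenvalue of $W^\pm$. It is a Lipschitz function and vanishes exactly where $W^\pm$ does. Put
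$$u=\Big(\frac32\lambda^+\Big)^{1/3},\qquad v=\Big(\frac32\lambda^-\Big)^{1/3}.$$
The unit decomposable $2$-forms are the forms $(\omega^++\omega^-)/\sqrt2$ with $\omega^\pm\in\Lambda^2_\pm$ of unit length. So at each point
\begin{equation}\label{eq:K}
\max K=\frac13+\frac{\lambda^++\lambda^-}2=\frac{1+u^3+v^3}3 .
\end{equation}

We use four standard facts.

\smallskip
(F1). Each of $W=W^\pm$ is divergence-free and satisfies the Weitzenb\"ock formula
$$\Delta W=2W-6W^2+2\operatorname{tr}(W^2)\,I$$
(see \cite{De,Le}).

(F2). Lichnerowicz's estimate \cite{Li}: if $F$ is Lipschitz and $\int_MF=0$, then $\int_MF^2\le\frac34\int_M|\nabla F|^2$.

(F3). Hitchin's theorem \cite[Theorem 13.30]{Besse}: if $W^+\equiv0$ or $W^-\equiv0$, then $(M,g)$ is isometric to the standard $S^4$ or $CP^2$.

(F4). Let $w$ and $q$ be continuous on an open set. Suppose that each point $p$ has a \emph{lower barrier}, that is, a smooth function $\psi\le w$ near $p$ with $\psi(p)=w(p)$ and $\Delta\psi(p)\ge q(p)$. Then $\Delta w\ge q$ in the viscosity sense, and hence in the sense of distributions \cite{Is}.
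\smallskip

The next lemma is the eigenvalue analogue of the inequality for $|W^\pm|^{1/3}$ in \cite{GL}. Where the largest eigenvalue is simple, closely related computations appear in \cite{Le,Wu}. The proof below does not depend on its multiplicity.

\begin{lemma}\label{lem:sub}
On $\{u>0\}$ we have
$$\frac32\Delta u\ge u-u^4$$
in the sense of lower barriers. The same holds for $v$ on $\{v>0\}$.
\end{lemma}

\begin{proof}
Reversing the orientation exchanges $u$ and $v$, so we consider only $u$. Fix $p$ with $u(p)>0$ and write $W=W^+$. Choose an orthonormal eigenbasis $\omega_1,\omega_2,\omega_3$ of $W$ at $p$, with eigenvalues $\lambda=\lambda_1\ge\lambda_2\ge\lambda_3$. Define $b_1,b_2,b_3\in T_pM$ by
$$\langle b_j,X\rangle=\langle(\nabla_XW)\omega_1,\omega_j\rangle .$$
Since $W$ is divergence-free, $\sum_j\iota_{b_j}\omega_j=0$. A unit self-dual form $\omega$ satisfies $|\iota_X\omega|=|X|/\sqrt2$ for every $X$, so
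\begin{equation}\label{eq:tri}
|b_1|\le|b_2|+|b_3| .
\end{equation}

For $j=2,3$, let $\xi_j$ be a vector of length $|b_1|/(3\lambda)$ in the direction of $b_j$ (in any direction if $b_j=0$). Extend $\omega_1$ to a local unit section $\omega$ of $\Lambda^2_+$ such that, at $p$,
$$\nabla_X\omega=\langle\xi_2,X\rangle\omega_2+\langle\xi_3,X\rangle\omega_3 .$$
The smooth function $\varphi=\langle W\omega,\omega\rangle$ satisfies $\varphi\le\lambda^+$, with equality at $p$. At $p$ we have $W\omega=\lambda\omega$ and $\langle\omega,\Delta\omega\rangle=-|\nabla\omega|^2$. Hence, at $p$, we get $\nabla\varphi=b_1$ and
$$\Delta\varphi=\langle(\Delta W)\omega_1,\omega_1\rangle+4\sum_{j=2}^3\langle b_j,\xi_j\rangle-2\sum_{j=2}^3(\lambda-\lambda_j)|\xi_j|^2 .$$
Because $\lambda_2+\lambda_3=-\lambda$, we have $\operatorname{tr}(W^2)\ge\frac32\lambda^2$ and $\sum_{j=2}^3(\lambda-\lambda_j)=3\lambda$. So (F1) and \eqref{eq:tri} give
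$$\Delta\varphi\ge2\lambda-3\lambda^2+\frac{4|b_1|^2}{3\lambda}-\frac{2|b_1|^2}{3\lambda}=2\lambda-3\lambda^2+\frac{2|\nabla\varphi|^2}{3\lambda}.$$
Therefore $\psi=(\frac32\varphi)^{1/3}$ is the required barrier, since at $p$
$$\frac32\Delta\psi=\frac{u}{2\lambda}\Big(\Delta\varphi-\frac{2|\nabla\varphi|^2}{3\lambda}\Big)\ge u\Big(1-\frac32\lambda\Big)=u-u^4 .\qedhere$$
\end{proof}

\section{Rigidity of Einstein four-manifolds with $K\le\frac{13}{15}$}

By \eqref{eq:K}, the bound $K\le\frac{13}{15}$ is equivalent to $u^3+v^3\le\frac85$. It enters only through the following inequality for real numbers, in which $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:alg}
Let $u,v\ge0$ satisfy $u^3+v^3\le\frac85$, and put $f=(u-\frac25)_+$ and $h=(v-\frac25)_+$. Then for all $\alpha,\beta>0$,
$$\alpha^2(u^4-u)f+\beta^2(v^4-v)h\le(\alpha f-\beta h)^2,$$
with equality only if $f=h=0$.
\end{lemma}

\begin{proof}
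By symmetry we may assume $u\ge v$, so that $v<1$. We may also assume $f>0$, since otherwise $f=h=0$.

\smallskip
{\bf Case 1: $u\le1$.} Both terms on the left are nonpositive. If $h>0$, the second one is negative. If $h=0$, the right side is positive.

\smallskip
{\bf Case 2: $u>1$.} Put $\theta=\frac53v^3$. Then $0<u^3-1\le\frac35(1-\theta)$ and $\frac35u<f$, so
$$(u^4-u)f<(1-\theta)f^2 .$$
This proves the claim if $h=0$. Suppose $h>0$, so that $0<\theta<1$. By the AM--GM inequality,
$$\theta v+\frac25=\frac53v^4+\frac2{15}+\frac2{15}+\frac2{15}\ge\Big(\frac{2048}{2025}\Big)^{1/4}v\ge v .$$
Thus $v\ge h/\theta$. Since also $1-v^3\ge1-\theta$, we get $(v-v^4)h\ge(1-\theta)h^2/\theta$. The left side of the claim is therefore strictly less than
$$(1-\theta)\Big(\alpha^2f^2-\frac{\beta^2h^2}\theta\Big)=(\alpha f-\beta h)^2-\frac{(\theta\alpha f-\beta h)^2}\theta .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
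By Myers' theorem, $M$ is closed. Assume first that $M$ is oriented. By (F3), it suffices to show that $u$ or $v$ vanishes identically. Suppose that neither does.

At a maximum point of $u$, the barrier of Lemma \ref{lem:sub} has a local maximum too, so $u-u^4\le0$ there. Thus $\max u\ge1$, and likewise $\max v\ge1$. Hence the Lipschitz functions $f=(u-\frac25)_+$ and $h=(v-\frac25)_+$ have positive integrals. Their supports are compact subsets of $\{u>0\}$ and $\{v>0\}$ respectively. By (F4) we may use them as test functions in Lemma \ref{lem:sub}, which gives
$$\frac32\int_M|\nabla f|^2\le\int_M(u^4-u)f,\qquad\frac32\int_M|\nabla h|^2\le\int_M(v^4-v)h .$$
Take $\alpha=\int_Mh$ and $\beta=\int_Mf$. Then $\alpha f-\beta h$ has mean zero, and (F2) yields
\begin{align*}
\int_M(\alpha f-\beta h)^2&\le\frac34\int_M|\alpha\nabla f-\beta\nabla h|^2\\
&\le\frac32\int_M\big(\alpha^2|\nabla f|^2+\beta^2|\nabla h|^2\big)\\
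&\le\int_M\big(\alpha^2(u^4-u)f+\beta^2(v^4-v)h\big).
\end{align*}
By Lemma \ref{lem:alg}, the last integrand is at most the first everywhere, and is strictly smaller on the nonempty open set $\{f>0\}$. This is a contradiction.

If $M$ is not orientable, its oriented double cover is the standard $S^4$ or $CP^2$ by the above. A double cover has even Euler characteristic, which excludes $CP^2$. The only isometric involution of $S^4$ without fixed points is the antipodal map, so $M$ is the standard $RP^4$.
\end{proof}

\begin{remark}
Without the truncation, that is with $f=u$ and $h=v$, the inequality of Lemma \ref{lem:alg} for all $\alpha,\beta$ requires $(2-u^3)(2-v^3)\ge1$ when $u,v>0$. This leads to $u^3+v^3\le\frac32$, which is the bound $K\le\frac56$ of \cite{CT2,CS}. We do not claim that $\frac{13}{15}$ is optimal. The product $S^2\times S^2$ shows that it cannot be replaced by $1$.
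\end{remark}

\section{Rigidity under Zhang's curvature conditions}

It remains to check that each hypothesis in the corollaries implies $K\le\frac{13}{15}$. We use $\frac75<\sqrt2<\frac32$ and $\frac14\sqrt{4+2\sqrt2}<\frac14\sqrt7<\frac23$.

\begin{proof}[Proof of Corollary \ref{cor:upper}]
We have $M_1<\frac{13}{15}$ because $(15\sqrt3)^2=675<26^2$. Also $M_2<\frac1{10}+\frac23<\frac{13}{15}$. In both cases Theorem \ref{thm:main} shows that $(M,g)$ is standard, and in particular $K>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Write $K_s=K_0+s\epsilon_0$, where
$$K_0=\frac{1+\sqrt2}3-\frac{\sqrt{4+2\sqrt2}}4>\frac45-\frac23=\frac2{15},\qquad\epsilon_0=\frac{2-\sqrt2}6>\frac1{15}.$$
Given a tangent plane, choose an orthonormal basis in which the plane is spanned by $e_1,e_4$ and $K_{13}\ge K_{12}$. The hypothesis reads
$$(K_{13}-K_0)+s(K_{12}-\epsilon_0)\ge0,$$
so $K_{13}\ge K_0$ or $K_{12}\ge\epsilon_0$. As $K_{13}\ge K_{12}\ge0$, either alternative gives $K_{12}+K_{13}>\frac2{15}$. Since $Ric(e_1,e_1)=1$,
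$$K_{14}=1-K_{12}-K_{13}<\frac{13}{15},$$
and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
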